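\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\rmod}{\to_{\cR/E}}
\newcommand{\rmodp}{\to^{+}_{\cR/E}}
\newcommand{\rps}{\to_{\cR,E}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\IF}{\Leftarrow}
\newcommand{\cat}{\mathbin{+\!\!+}}
\newcommand{\fS}[1]{\mathsf{#1}}
\newcommand{\ext}{\rightsquigarrow}
\newcommand{\cext}{\hookrightarrow}
\newcommand{\St}{\mathit{Step}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\Eor}{E^{\diamond}}

\title{A Characterization of Confluence of\\ Conditional Rewriting Modulo}
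\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confluence of rewriting modulo a set of equations $E$, or \emph{$E$-confluence}, is usually proved by establishing a stronger Church-Rosser property. In this way, Lucas obtained finitely many conditional pairs whose joinability is \emph{sufficient} for $E$-confluence of $E$-terminating Equational Generalized Term Rewriting Systems, and he asked for a characterization. We give one. We associate finitely many \emph{rule pairs} with each rule and \emph{bridge pairs} with each equation, and prove that an $E$-terminating system is $E$-confluent \emph{if and only if} these pairs are joinable. No coherence property is assumed, and there is no restriction on equations, conditions, or replacement maps. With a suitable notion of joinability, the characterization extends to all normalizing systems and, more generally, to all systems in which every term reaches a terminal strongly connected component of the reduction graph. As an application, $E$-confluence of finite, unconditional, $E$-terminating systems is \emph{decidable} modulo any shallow theory, also in disjoint combination with associative-commutative symbols with or without units. Finally, we show that the previously known pairs cannot yield a characterization, that no computable finite set of pairs with purely equational conditions can, and that our pairs do not suffice for arbitrary systems.
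\end{abstract}

\section{Introduction}

Suppose that sequences of numbers are built with an associative operator $\cat$, and that we want to remove adjacent repetitions:
\begin{align}
xs\cat(ys\cat zs) &= (xs\cat ys)\cat zs \label{eqAssoc}\\
\fS{Nat}(\fS{0}) & \\
\fS{Nat}(\fS{s}(n)) &\IF \fS{Nat}(n)\\
n\cat n &\to n \IF \fS{Nat}(n) \label{ruleDup}
\end{align}
Rule (\ref{ruleDup}) applies to no subterm of $t=\fS{0}\cat(\fS{0}\cat\fS{s}(\fS{0}))$, even if we match modulo associativity. Still, $t$ is equivalent to $(\fS{0}\cat\fS{0})\cat\fS{s}(\fS{0})$, which rewrites to $\fS{0}\cat\fS{s}(\fS{0})$.

The example separates two relations. \emph{Rewriting modulo}, $\rmod$, may rearrange the whole term with the equations in $E$ before a rule is applied. \emph{Peterson \& Stickel reduction}, $\rps$, may only rearrange the subterm which is replaced. $E$-confluence is confluence of the first relation on $E$-equivalence classes, but the standard criteria analyze the second.

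\subsection{Conditional pairs in the analysis of $E$-confluence}

Lucas \cite{Luc26} developed the approach of Jouannaud and Kirchner \cite{JK86} for \emph{Equational Generalized Term Rewriting Systems} (EGTRSs). These have conditional equations, conditional rules, auxiliary Horn clauses, and replacement restrictions. His main result uses \emph{Logic-based Conditional Critical Pairs} (LCCPs) and \emph{Conditional Variable Pairs} (CVPs).

\begin{thm}[{\cite[Section 10.1]{Luc26}}]\label{thmLucas}
Let $\cR$ be an $E$-terminating EGTRS whose equality predicate does not depend on the rules. Suppose that all pairs in
\[
\fS{LCCP}(\cR)\cup\fS{CVP}^{ps}(\cR)\cup\fS{LCCP}(E,\cR)\cup\fS{CVP}^{ps}(E)
\]
are $\rps$-joinable modulo $E$. Then any two convertible terms are $\rps$-joinable modulo $E$. In particular, $\cR$ is $E$-confluent.
\end{thm}

The hypothesis is not necessary for $E$-confluence. It fails for the system above, which is $E$-confluent (Example \ref{exLists}). Lucas gives a separate criterion for disproving $E$-confluence, which also uses \emph{Down Conditional Pairs} (DCPs), but there are systems to which neither criterion applies. The first problem left open in \cite[Section 14]{Luc26} is to find conditional pairs, and a notion of joinability, that \emph{characterize} $E$-confluence, possibly assuming $E$-termination. This paper solves that problem.

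\subsection{Plan and contributions of the paper}

\paragraph{New conditional pairs.}
After the preliminaries in Section \ref{secPrelim}, Section \ref{secCores} introduces \emph{cores}, which play the role of innermost redexes for $\rmod$, and \emph{selectors}, which choose one reduct for each core. Section \ref{secPairs} defines rule pairs and bridge pairs.

\paragraph{Characterization of $E$-confluence.}
Section \ref{secMain} proves that an $E$-terminating EGTRS is $E$-confluent iff these pairs are joinable (Theorem \ref{thmMain}). It suffices to check the instances determined by a single, arbitrarily chosen selector. The equations may depend on the rules.

\paragraph{Dropping $E$-termination.}
Section \ref{secNonTerm} extends the characterization to all systems in which every term has a reduct that cannot be left for good (Theorem \ref{thmGeneral}). These include all normalizing systems, and all systems in which each term reaches finitely many classes.

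\paragraph{Decidability.}
Section \ref{secETRS} shows that $E$-confluence of finite, unconditional, $E$-terminating systems is decidable for a class of theories containing all shallow ones (Theorem \ref{thmDecidable}). Equivalence classes may be infinite, and equations may be non-linear or collapsing.

\paragraph{Limitations.}
Section \ref{secLimits} refutes three natural strengthenings: using only the pairs of \cite{Luc26}, using only equational conditions, and removing every hypothesis on the system. Section \ref{secRelated} compares our results with earlier work, and Section \ref{secConclusion} concludes.

\section{Preliminaries}\label{secPrelim}

We use the standard notation of term rewriting \cite{BN98}. The root position is $\Lambda$.

\paragraph{Replacement maps.}
A replacement map $\mu$ assigns to each $k$-ary symbol $f$ a set $\mu(f)\subseteq\{1,\ldots,k\}$ of \emph{active} arguments. A position is active if the path leading to it goes through active arguments only, and \emph{frozen} otherwise. An active subterm is one at an active position. A context is active if its hole is. In all our examples, every argument is active.

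\paragraph{EGTRSs.}
An EGTRS is a tuple $\cR=(\mathcal{F},\Pi,\mu,E,H,R)$. Here $\mathcal{F}$ and $\Pi$ are signatures of function and predicate symbols, $E$ consists of conditional equations $\lambda=\rho\IF d$, and $R$ consists of conditional rules $\ell\to r\IF c$ with $\ell$ not a variable. The Horn clauses in $H$ define predicates other than $=$, $\to$, and $\to^*$. Conditions are sequences of atoms. We write $\Eor$ for the set of both orientations $\lambda\to\rho\IF d$ of the equations.

A substitution \emph{satisfies} a condition if the instantiated atoms are deducible in the CR-theory of $\cR$ \cite[Section 5]{Luc26}. In this Horn theory, rewriting atoms in conditions are read as rewriting modulo. We read the conditions of equations in the same way, so equality may depend on the rules.

An \emph{axiom} is a rule or an equation. If it has sides $\ell$ and $r$, and $\sigma$ satisfies its condition, then $(\sigma(\ell),\sigma(r))$ is an \emph{instance} of the axiom. We need only two properties of the CR-theory. Both are immediate by induction on proof trees.
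\begin{itemize}
\item[(P1)] $=_E$ is the least equivalence relating $C[\lambda']$ and $C[\rho']$ for all active contexts $C$ and all instances $(\lambda',\rho')$ of equations.
\item[(P2)] $s\rmod t$ iff $s=_E C[\ell']$ and $C[r']=_E t$ for some active context $C$ and some instance $(\ell',r')$ of a rule.
\end{itemize}
With $C$ and $(\ell',r')$ as in (P2), we write $C[u]\rps C[r']$ if $u=_E\ell'$. This relation is denoted $\to_{\cR^{rm},E}$ in \cite{Luc26}.

\paragraph{Reducts and confluence.}
A term is \emph{reducible} if it has an $\rmod$-successor. A term with a reducible active subterm is reducible. We call $t$ a \emph{reduct} of $s$, written $s\red t$, if $s=_E t$ or $s\rmodp t$. This is a preorder which is closed under active contexts. Two terms are \emph{joinable} if they have a common reduct. The system is \emph{$E$-confluent} if any two reducts of a term are joinable. It is \emph{normalizing} if every term has an irreducible reduct, and \emph{$E$-terminating} if $\rmod$ is terminating.

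We write $s\succ t$ if $s\rmodp C[t]$ for some active context $C$. Since $\rmod$ is closed under active contexts, $\succ$ is well-founded whenever $\cR$ is $E$-terminating.

\paragraph{Conditional pairs.}
An \emph{instance} of a conditional pair $\langle s,t\rangle\IF c$ is a pair $\langle\sigma(s),\sigma(t)\rangle$ such that $\sigma$ satisfies $c$. The conditional pair is \emph{feasible} if it has an instance, and \emph{joinable} if all its instances are joinable.

\section{Cores, selectors, and values}\label{secCores}

In order to treat terminating and non-terminating systems together, we use a generalization of irreducible terms.

\begin{defi}[Final term]
We write $s\simeq t$ if $s\red t$ and $t\red s$. A term $t$ is \emph{final} if $t'\red t$ for every reduct $t'$ of $t$. The system is \emph{finalizing} if every term has a final reduct.
\end{defi}

In abstract rewriting, final elements are known as recurrent elements or minimal forms, and finalizing relations as weakly minimalizing \cite{AP26}. We use the following facts without further mention.
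\begin{itemize}
\item Every reduct $t'$ of a final term $t$ is final, and $t'\simeq t$.
\item In a normalizing system, the final terms are the irreducible ones, and $\simeq$ coincides with $=_E$ on them.
\item Normalizing systems are finalizing. So are systems in which the reducts of each term lie in finitely many $E$-classes.
\end{itemize}

\begin{defi}[Core and selector]
A \emph{core} is a non-final term all of whose active arguments are final. Two cores are \emph{similar} if they have the same root, $\simeq$-related active arguments, and identical frozen arguments. A \emph{selector} is a map $S$ from cores to terms such that
\begin{enumerate}
\item $u\rmodp S(u)$ for every core $u$, and
\item $S(u)=S(v)$ whenever $u$ and $v$ are similar.
\end{enumerate}
\end{defi}

If a map satisfies (1) and sends similar cores to $E$-equal terms, we obtain a selector by fixing one image for each similarity class. In examples we leave this choice implicit.

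\begin{defi}[Value]
Given a selector $S$, the \emph{value} of a term $t$ is defined recursively by
\[
\val{t}=\begin{cases}
t & \text{if $t$ is final,}\\
\val{S(t)} & \text{if $t$ is a core,}\\
\val{t^\circ} & \text{otherwise,}
\end{cases}
\]
where $t^\circ$ is $t$ with each active argument replaced by its value. The selector is \emph{total} if this recursion terminates for every term.
\end{defi}

By induction on the recursion, $\val{t}$ is a final reduct of $t$ whenever it is defined. Hence $t^\circ$, when defined, is a reduct of $t$ which is either final or a core.

\begin{prop}[Total selectors]\label{propTotal}\leavevmode
\begin{enumerate}
\item A selector whose images are final is total.
\item An EGTRS has a total selector iff it is finalizing.
\item Every selector of an $E$-terminating EGTRS is total.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows by structural induction, since $t^\circ$ is final or a core.

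(2) Values are final reducts, which gives the \emph{only if} part. Conversely, take one core in each similarity class and a final reduct $n$ of it. Similar cores are $\simeq$-related, so $n$ is a reduct of every core $u$ in the class. Since $u$ is not final, $u\neq_E n$, and thus $u\rmodp n$. Let $S(u)=n$ and use (1).

(3) Otherwise, let $t$ be $\succ$-minimal among the terms without a value. We show by structural induction that every active subterm $u$ of $t$ has a value, which is a contradiction for $u=t$. If $u$ is final, this is clear. If $u$ is a core, then $t\succ S(u)$, so $S(u)$ has a value. In the remaining case, $u^\circ$ is defined by the induction hypothesis. It is final, or it is a core with $t\succ S(u^\circ)$. In both cases it has a value.
\end{proof}

Having $\simeq$-related values is preserved by active contexts, whether or not the system is $E$-confluent.

\begin{lem}[Values and contexts]\label{lemContext}
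Let $S$ be a total selector and $C$ be an active context. If $\val{s}\simeq\val{t}$, then $\val{C[s]}\simeq\val{C[t]}$. In particular, the value of a term is preserved up to $\simeq$ if an active subterm $u$ is replaced by $\val{u}$, or if an active core $u$ is replaced by $S(u)$.
\end{lem}

\begin{proof}
First, $\val{w}\simeq\val{w^\circ}$ for every term $w$. Indeed, if $w$ is final, then $\val{w^\circ}$ is a reduct of $w=\val{w}$. If $w$ is a core, then $w^\circ=w$. Otherwise, the two values coincide by definition.

By induction on $C$, we may assume that its hole is an argument of the root. Let $u=C[s]^\circ$ and $v=C[t]^\circ$. All active arguments of $u$ and $v$ are final, and the two terms differ in at most one of them, where they have $\val{s}$ and $\val{t}$. Hence $u\simeq v$. If both are final, then $\val{u}=u\simeq v=\val{v}$. Otherwise they are similar cores, so $S(u)=S(v)$ and $\val{u}=\val{v}$. Thus $\val{C[s]}\simeq\val{u}\simeq\val{v}\simeq\val{C[t]}$.

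For the last claim, note that $\val{u}$ and, for a core $u$, also $S(u)$ have the same value as $u$.
\end{proof}

\section{Conditional pairs for rules and equations}\label{secPairs}

\subsection{Rule pairs and bridge pairs}

\begin{defi}[Transparent variable; critical position]
A variable of an axiom is \emph{transparent} if it does not occur in the condition and has no frozen occurrence in either side. A \emph{critical position} of a side $t$ of the axiom is an active position $p$ such that $t|_p$ is not a transparent variable.
\end{defi}

For unconditional axioms without replacement restrictions, the critical positions are just the non-variable positions.

Our pairs use a new binary predicate $\ext$, for steps at the root, and a predicate $\cext$ for its closure under active contexts. We write $\St(t,y)$ for the atom $t\cext y$ if $t$ is a variable, and for $t\ext y$ otherwise.

\begin{defi}[Rule pairs and bridge pairs]\label{defPairs}
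Let $y$ and $z$ be fresh variables.
\begin{enumerate}
\item A rule $\ell\to r\IF c$ and a critical position $p$ of $\ell$ define the \emph{rule pair}
\[
\langle \ell[y]_p,\ r\rangle\IF \St(\ell|_p,y),\ c.
\]
\item An equation $\lambda=\rho\IF d$ and critical positions $p$ of $\lambda$ and $q$ of $\rho$ define the \emph{bridge pair}
\[
\langle \lambda[y]_p,\ \rho[z]_q\rangle\IF \St(\lambda|_p,y),\ \St(\rho|_q,z),\ d.
\]
\end{enumerate}
The sets of these pairs are $\RP(\cR)$ and $\BP(\cR)$, respectively.
\end{defi}

There are at most $|\ell|$ pairs for a rule and $|\lambda|\cdot|\rho|$ pairs for an equation, where $|t|$ is the size of $t$. The usual coherence pairs rewrite only one side of an equation. They are therefore always joinable with $\rmod$ \cite[Section 4.5]{Luc26}, and cannot refute $E$-confluence. A bridge pair rewrites \emph{both} sides.

We read $\ext$ in two ways: as a selector in Section \ref{secSelected}, and as a relation defined by Horn clauses in Section \ref{secExtension}.

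\subsection{Instances of axioms as instances of pairs}\label{secSelected}

\begin{defi}[$S$-instance]
Let $S$ be a selector, and read $u\ext v$ as ``$u$ is a core and $v=S(u)$''. An \emph{$S$-instance} is an instance, under this reading, of a pair in $\RP(\cR)\cup\BP(\cR)$ by a substitution which maps the transparent variables of the underlying axiom to final terms.
\end{defi}

The two components of an $S$-instance are reducts of a common term, namely the instantiated left side of the axiom.

\begin{prop}\label{propCover}
Let $S$ be a total selector and $(\ell',r')$ be an instance of an axiom. Then $\val{\ell'}\simeq\val{r'}$, or there is an $S$-instance $\langle s,t\rangle$ such that
\[
\ell'\rmodp s,\qquad \ell'\rmodp t,\qquad \val{s}\simeq\val{\ell'},\qquad \val{t}\simeq\val{r'}.
\]
\end{prop}

\begin{proof}
Let $\ell$ and $r$ be the sides of the axiom, with $\ell'=\tau(\ell)$ and $r'=\tau(r)$, where $\tau$ satisfies the condition. Let $\sigma(x)=\val{\tau(x)}$ for transparent $x$, and $\sigma(x)=\tau(x)$ otherwise. Transparent variables do not occur in the condition, so $\sigma$ satisfies it. All their occurrences are active, so $\ell'\red\sigma(\ell)$ and, by Lemma \ref{lemContext},
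\[
\val{\sigma(\ell)}\simeq\val{\ell'}\quad\text{and}\quad\val{\sigma(r)}\simeq\val{r'}.
\]
If $\sigma(\ell)$ is final, then its reduct $\val{\sigma(r)}$ is $\simeq$-related to $\sigma(\ell)=\val{\sigma(\ell)}$. Hence $\val{\ell'}\simeq\val{r'}$.

Suppose that $\sigma(\ell)$ is not final. Starting at its root, descend into a non-final active argument as long as there is one. The descent stops at a core $u$, at some active position $p'$. All subterms on this path are non-final, so the path meets no position of a transparent variable of $\ell$. Thus, either $p'$ is a non-variable position of $\ell$, and we let $p=p'$, or $p'$ is at or below the position $p$ of a non-transparent variable of $\ell$. In both cases $p$ is critical.

Let $s=\sigma(\ell)[S(u)]_{p'}$ and $\sigma(y)=s|_p$. Then $\sigma$ satisfies $\St(\ell|_p,y)$, and $s=\sigma(\ell[y]_p)$. Moreover, $\sigma(\ell)\rmodp s$, and $\val{s}\simeq\val{\sigma(\ell)}$ by Lemma \ref{lemContext}.

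If the axiom is a rule, let $t=\sigma(r)$. If it is an equation, then $\sigma(r)=_E\sigma(\ell)$ is not final either, and we obtain $q$, $\sigma(z)$, and $t$ from $\sigma(r)$ by the same construction. In both cases $\langle s,t\rangle$ is an $S$-instance with the required properties.
\end{proof}

\subsection{A finite definition of all extensions}\label{secExtension}

A core need not be $E$-equal to the left side of a rule instance, as the term $t$ in the introduction shows. We call such cores \emph{hidden}. They are traditionally handled by adding \emph{extensions} of rules \cite{PS81}, of which infinitely many may be needed. Recursive Horn clauses describe all of them at once.

\begin{defi}[Extension relation]\label{defExt}
The relations $\ext$ and $\cext$ are defined by adding the following clauses to the CR-theory, where $x$ and $y$ are fresh:
\begin{align}
x\ext r &\IF x=\ell,\ c \label{X1}\\
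x\ext \lambda[y]_p &\IF x=\lambda,\ \St(\lambda|_p,y),\ d \label{X2}\\
x\cext y &\IF x\ext y\\
f(\ldots,x,\ldots)\cext f(\ldots,y,\ldots) &\IF x\cext y \label{X4}
\end{align}
There is a clause (\ref{X1}) for each rule $\ell\to r\IF c$, and a clause (\ref{X4}) for each active argument of each symbol $f$. There is a clause (\ref{X2}) for each $\lambda\to\rho\IF d$ in $\Eor$ and each active position $p$ of $\lambda$ such that either (i) $p\neq\Lambda$ and $\lambda|_p$ is not a variable, or (ii) $\lambda|_p$ is a variable with no active occurrence in $\rho$.
\end{defi}

Unless we speak of $S$-instances, the pairs in Definition \ref{defPairs} are read with these relations. The next lemma will be used again in Section \ref{secETRS}.

\begin{lem}\label{lemClosure}
Let $D$ be a set of terms which is closed under $=_E$ and contains the left sides of all rule instances. Let $W$ be the set of terms with an active subterm in $D$. Suppose that $\lambda'\in W$ implies $\rho'\in W$ for every instance $(\lambda',\rho')$ of an element of $\Eor$. Then $W$ contains all reducible terms.
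\end{lem}

\begin{proof}
Let $C$ be active, and let $C[\lambda']$ have a subterm in $D$ at an active position $q$. If $q$ is disjoint from the hole, this subterm is also in $C[\rho']$. If $q$ is at or above the hole, then $C[\rho']|_q$ is $E$-equal to it, and so belongs to $D$. If $q$ is below the hole, then $\lambda'\in W$, and so $\rho'\in W$. In all cases $C[\rho']\in W$. By (P1), $W$ is closed under $=_E$. The claim follows by (P2).
\end{proof}

\begin{prop}\label{propExt}
Let $\cR$ be an EGTRS.
\begin{enumerate}
\item ${\ext}\subseteq{\cext}\subseteq{\rmod}$, and $u=_E u'\ext v$ implies $u\ext v$.
\item Every reducible term has an active subterm with an $\ext$-successor.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The inclusions follow by induction on proof trees. The second claim holds because $x$ occurs only in the first atom of the bodies of (\ref{X1}) and (\ref{X2}).

(2) We apply Lemma \ref{lemClosure} to the set $D$ of terms with an $\ext$-successor. Let $\sigma$ satisfy the condition of $\lambda\to\rho\IF d$ in $\Eor$, and let $\sigma(\lambda)|_q\in D$ with $q$ active. If $q$ is a non-variable position of $\lambda$, then $\sigma(\lambda)\in D$, trivially if $q=\Lambda$ and by (\ref{X2}) otherwise. Hence $\sigma(\rho)\in D$. Otherwise $q$ is at or below an active occurrence of a variable $x'$ of $\lambda$, and $\sigma(x')\in W$. If $x'$ has an active occurrence in $\rho$, then $\sigma(\rho)\in W$. If not, (\ref{X2}) applies because $\sigma(x')$ has a $\cext$-successor, and again $\sigma(\rho)\in D$.
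\end{proof}

\section{$E$-confluence of $\cR$ as joinability of rule pairs and bridge pairs}\label{secMain}

\begin{thm}[Characterization of $E$-confluence]\label{thmMain}
Let $\cR$ be an $E$-terminating EGTRS. The following are equivalent.
\begin{enumerate}
\item $\cR$ is $E$-confluent.
\item All pairs in $\RP(\cR)\cup\BP(\cR)$ are joinable.
\item For some selector $S$, all $S$-instances are joinable.
\item For every selector $S$, all $S$-instances are joinable.
\end{enumerate}
\end{thm}

\begin{proof}
The components of an $S$-instance are reducts of a common term. By Proposition \ref{propExt}(1), so are those of any instance of a pair. Thus (1) implies (2) and (4). Selectors exist by Proposition \ref{propTotal}, so (4) implies (3).

(2)$\Rightarrow$(3). Final terms are now the irreducible ones. Hence a core is reducible and has no reducible proper active subterm. By Proposition \ref{propExt}, it has an $\ext$-successor, and $E$-equal cores have the same $\ext$-successors. Choose one successor for each $E$-class that contains a core. Similar cores are $E$-equal, so this defines a selector $S$ with $u\ext S(u)$ for all cores $u$. Every $S$-instance is then an instance of a pair, and is therefore joinable.

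(3)$\Rightarrow$(1). By Proposition \ref{propTotal}(3), $S$ is total. Values are irreducible, so $\simeq$ coincides with $=_E$ on them. Call a term \emph{ambiguous} if it has two irreducible reducts which are not $E$-equal. As $\cR$ is normalizing, it suffices to show that no term is ambiguous. Suppose otherwise, and let $w$ be a $\succ$-minimal ambiguous term.

\emph{Claim.} If $(\ell',r')$ is an instance of an axiom, $C$ is active, and $w=_E C[\ell']$, then $\val{C[\ell']}=_E\val{C[r']}$.

By Lemma \ref{lemContext}, it suffices to prove $\val{\ell'}=_E\val{r'}$. We may assume that the second alternative of Proposition \ref{propCover} holds, with an $S$-instance $\langle s,t\rangle$. Then $w\succ s$ and $w\succ t$, so neither $s$ nor $t$ is ambiguous. By (3) they have a common reduct, and hence a common irreducible reduct $n$. Therefore
\[
\val{\ell'}=_E\val{s}=_E n=_E\val{t}=_E\val{r'},
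\]
which proves the claim.

By (P1), every term $w'=_E w$ is connected to $w$ by equation steps within the class of $w$. The claim applies to each of these steps, so $\val{w'}=_E\val{w}$.

Now let $n$ be any irreducible reduct of $w$. Being ambiguous, $w$ is reducible. By (P2), there are a rule instance $(\ell',r')$ and an active context $C$ with $w=_E C[\ell']$ and $C[r']\red n$. Since $w\succ C[r']$, the term $C[r']$ is not ambiguous. Hence
\[
n=_E\val{C[r']}=_E\val{C[\ell']}=_E\val{w}.
\]
Thus $w$ is not ambiguous, a contradiction.
\end{proof}

\begin{rem}[What has to be checked]
By Newman's lemma, the single pair $\langle y,z\rangle\IF x\rmod y,\ x\rmod z$ also ``characterizes'' $E$-confluence, but it merely restates local confluence. In Theorem \ref{thmMain}, each pair comes from one axiom, with no context around it. By item (3), transparent variables range over irreducible terms only, and only one freely chosen reduct of each core is considered. Section \ref{secETRS} turns this into a decision procedure.
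\end{rem}

\begin{exa}\label{exLists}
The system (\ref{eqAssoc})--(\ref{ruleDup}) is $E$-terminating, since the equation preserves size and the rule decreases it. View a term as a word whose letters are terms not rooted by $\cat$. The cores are the terms $u\cat v$ where $u$ and $v$ are irreducible, and $u$ ends with the same numeral with which $v$ begins. Let $S$ delete one of the two copies.

Numerals contain no core, so the $S$-instances of rule pairs have identical components. In an $S$-instance of a bridge pair, each component is the concatenation of three irreducible words, with a repetition removed at one of the two junctions. If the junctions coincide, or the middle word is a single letter, the components are $E$-equal. Otherwise, each rewrites in one step to the word with both repetitions removed. By Theorem \ref{thmMain}, the system is $E$-confluent.
\end{exa}

We can now say exactly which $E$-confluent systems Theorem \ref{thmLucas} misses.

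\begin{prop}
Let $\cR$ be an $E$-terminating EGTRS whose equality predicate does not depend on the rules. The joinability hypothesis of Theorem \ref{thmLucas} holds iff $\cR$ is $E$-confluent and has no hidden core.
\end{prop}

\begin{proof}
Assume the hypothesis. Then $\cR$ is $E$-confluent. Let $u$ be a core and $u\rmod v$. By Theorem \ref{thmLucas}, there are $u'=_E v'$ with $u\rps^* u'$ and $v\rps^* v'$. The first sequence is not empty, for otherwise $u\rmodp u$. Its first step is at the root because $u$ is a core. Hence $u$ is not hidden.

Conversely, every reducible term has an active core. So, if no core is hidden, all $\rps$-normal forms are irreducible. The components of any instance of a pair in Theorem \ref{thmLucas} are reducts of a common term. By $E$-confluence, their $\rps$-normal forms are $E$-equal.
\end{proof}

\section{$E$-confluence without $E$-termination}\label{secNonTerm}

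Without $E$-termination, ordinary joinability is too weak. Take $E=\emptyset$ and the familiar rules $\fS{b}\to\fS{a}$, $\fS{b}\to\fS{c}$, $\fS{c}\to\fS{b}$, $\fS{c}\to\fS{d}$, with $S(\fS{b})=\fS{a}$ and $S(\fS{c})=\fS{d}$. All $S$-instances are joinable, but the system is not confluent. The appropriate notion is joinability \emph{through values}. Recall that total selectors exist precisely for finalizing systems.

\begin{thm}\label{thmGeneral}
Let $\cR$ be a finalizing EGTRS and $S$ be any total selector. Then $\cR$ is $E$-confluent iff $\val{s}\simeq\val{t}$ for every $S$-instance $\langle s,t\rangle$. If $\cR$ is normalizing, this condition reads $\val{s}=_E\val{t}$.
\end{thm}

\begin{proof}
(\emph{Only if}.) The terms $\val{s}$ and $\val{t}$ are reducts of a common term, so they have a common reduct. Both are final, so both are $\simeq$-related to it.

(\emph{If}.) Write $u\equiv v$ if $\val{u}\simeq\val{v}$. This equivalence is closed under active contexts by Lemma \ref{lemContext}. By Proposition \ref{propCover} and the hypothesis, it contains all instances of axioms. By (P1) and (P2), it contains $=_E$ and $\rmod$, and hence $\red$. If $u$ and $v$ are reducts of a common term, then $u\equiv v$. Thus $u\red\val{u}\red\val{v}$ and $v\red\val{v}$.
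\end{proof}

\begin{exa}
We add two rules to an example from \cite[Section 4.5]{Luc26}. Let $E=\{\fS{a}=\fS{f}(\fS{b})\}$, with rules
\[
\fS{b}\to\fS{d},\qquad \fS{c}\to\fS{a},\qquad \fS{c}\to\fS{f}(\fS{d}),\qquad
\fS{h}(\fS{a})\to\fS{h}(\fS{h}(\fS{a})),\qquad \fS{h}(\fS{f}(\fS{d}))\to\fS{f}(\fS{d}).
\]
The system is not $E$-terminating. It is normalizing: eliminate $\fS{a}$, $\fS{b}$, and $\fS{c}$ first, and then use the last rule. The cores are $\fS{b}$, $\fS{c}$, $\fS{h}(\fS{f}(\fS{d}))$, and the hidden core $\fS{a}$. Let $S$ send $\fS{b}$ to $\fS{d}$ and the other cores to $\fS{f}(\fS{d})$. The only $S$-instances with different components are $\langle\fS{f}(\fS{d}),\fS{a}\rangle$ and $\langle\fS{h}(\fS{f}(\fS{d})),\fS{h}(\fS{h}(\fS{a}))\rangle$. All four terms have value $\fS{f}(\fS{d})$, so the system is $E$-confluent.
\end{exa}

Equations which erase variables are incompatible with $E$-termination as soon as there is an applicable rule \cite[p.~1169]{JK86}. Theorem \ref{thmGeneral} can handle them.

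\begin{exa}
Let $E=\{x\cdot\fS{0}=\fS{0}\}$ and $R=\{x\cdot\fS{1}\to x\}$. Let $\hat t$ be the normal form of $t$ for the convergent rule $x\cdot\fS{0}\to\fS{0}$, so that $s=_E t$ iff $\hat s=\hat t$. A rule step on $t$ leaves $\hat t$ unchanged if the redex is erased in $\hat t$, and makes $\hat t$ smaller otherwise. Hence $t$ is final iff $\hat t$ contains no redex. In particular, $\fS{0}$ is final, but it has no irreducible reduct, as $\fS{0}=_E(\fS{0}\cdot\fS{1})\cdot\fS{0}$.

The cores are the terms $u\cdot\fS{1}$ with $u$ final, and $S(u\cdot\fS{1})=u$ gives a total selector. There is no $S$-instance of a bridge pair, because $\fS{0}$ is not a core. The $S$-instances of rule pairs consist of $E$-equal final terms. Thus the system is $E$-confluent.
\end{exa}

\section{Application to Equational Term Rewriting Systems}\label{secETRS}

In this section and the next, an \emph{ETRS} is a finite EGTRS without conditions or replacement restrictions. We say that $E$ has \emph{finitary unification} if an algorithm computes a finite complete set of $E$-unifiers for every finite system of equations, possibly containing additional free symbols. By treating variables as constants, such an algorithm also decides $=_E$ and solves $E$-matching problems.

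A conditional pair is \emph{equational} if its condition consists of equations only. Joinability of terms is preserved by $=_E$ and by substitutions. Therefore:
\begin{itemize}
\item[($*$)] An equational pair $\langle s,t\rangle\IF\Gamma$ is joinable iff $\theta(s)$ and $\theta(t)$ are joinable for all $\theta$ in a complete set of $E$-unifiers of $\Gamma$.
\end{itemize}
Here completeness refers to all variables of the pair.

\subsection{Systems with a finite basis}

\begin{defi}[Basis]
A \emph{basis} of an ETRS is a finite set of rules $B\supseteq R$ such that $\ell\rmod r$ for all $\ell\to r$ in $B$, and every reducible term has a subterm which is $E$-equal to an instance of a left-hand side of $B$.
\end{defi}

\begin{prop}\label{propBasis}
An $E$-terminating ETRS with a basis $B$ is $E$-confluent iff all pairs
\[
\langle\ell[r']_p,\ r\rangle\IF \ell|_p=\ell'
\qquad\text{and}\qquad
\langle\lambda[r']_p,\ \rho[r'']_q\rangle\IF\lambda|_p=\ell',\ \rho|_q=\ell''
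\]
are joinable. Here $\ell\to r$ is in $R$, $\lambda=\rho$ is in $E$, $p$ and $q$ are non-variable positions, and $\ell'\to r'$ and $\ell''\to r''$ are fresh variants of rules in $B$. If $E$ has finitary unification, then $E$-confluence is decidable, given $B$.
\end{prop}

\begin{proof}
The components of an instance of these pairs are reducts of a common term, which gives the \emph{only if} part. Conversely, a core has no reducible proper subterm, so it is itself $E$-equal to $\tau(\ell')$ for some $\ell'\to r'$ in $B$ and some $\tau$. Choose one such rule and substitution for each $E$-class containing a core, and let $S$ send the cores in the class to $\tau(r')$. Each $S$-instance is an instance of a displayed pair, and Theorem \ref{thmMain} applies.

For the last claim, ($*$) leaves finitely many pairs of terms. Rewrite both components with $B$, using $E$-matching, for as long as possible. This terminates and, as $B$ is a basis, yields irreducible reducts. If these are $E$-equal for every pair, the system is $E$-confluent. Otherwise some term has two irreducible reducts which are not $E$-equal, and the system is not $E$-confluent.
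\end{proof}

\subsection{Shallow and associative-commutative theories}

A finite set of equations is \emph{shallow} if all variables occur at depth at most one. Examples are arbitrary ground equations, commutativity, idempotence, unit laws, and all their unions. An \emph{AC theory} consists of associativity and commutativity of a symbol $+$. An \emph{ACU theory} also has the equation $x+0=x$ for a constant $0$, the \emph{unit} of $+$. An equation is \emph{regular} if its two sides have the same variables. We use the following known results.
\begin{itemize}
\item[(K1)] Finite complete sets of unifiers, in the presence of free constants, can be computed for shallow theories \cite{CHJ94} and for AC and ACU theories \cite{BS01}. A union of regular theories with this property, over disjoint signatures, has finitary unification \cite{Sch89}.
\item[(K2)] Let $E$ be a union of theories $E_i$ over disjoint signatures, none of which proves $x=y$. Let $t$ be rooted in the signature of $E_i$. Its \emph{aliens} are its maximal subterms not rooted in that signature. Its \emph{abstraction} replaces them by variables, using the same variable exactly for $E$-equal aliens. A term is \emph{collapse-free} if it is a variable, or if its aliens are collapse-free and its abstraction is not $E_i$-equal to a variable. Every term is $E$-equal to a collapse-free term, and $E$-equal non-variable collapse-free terms are rooted in the same signature. See \cite{Sch89} and \cite[Section 9.4]{BN98}.
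\end{itemize}

\begin{thm}\label{thmDecidable}
$E$-confluence is decidable for $E$-terminating ETRSs such that $E=E_0\cup E_1\cup\cdots\cup E_n$, where $n\geq 0$, the $E_i$ have pairwise disjoint signatures, $E_0$ is shallow, and each of $E_1,\ldots,E_n$ is an AC or ACU theory.
\end{thm}

\begin{proof}
We may assume $R\neq\emptyset$. Then $E$-termination forces all equations to be regular \cite[p.~1169]{JK86}. So (K1) and (K2) apply, where free symbols are counted in the signature of $E_0$. By Proposition \ref{propBasis}, it remains to compute a basis. Call the binary symbols of $E_1,\ldots,E_n$ \emph{AC symbols}. We need two observations.

(a) \emph{Units are irreducible.} If $0\rmod t$, then $0=_E 0+0\rmod 0+t$, so $0\succ 0$. This contradicts $E$-termination.

(b) \emph{If $u+v=_E u'*v'$ for distinct AC symbols $+$ and $*$, then $u$ or $v$ is $E$-equal to a unit of $+$, or $u'$ or $v'$ is $E$-equal to a unit of $*$.} Suppose not. We may take the four terms to be collapse-free. Each of $u$ and $v$ contributes a variable occurrence to the abstraction of $u+v$, since a term built only from $+$ and its unit is $E$-equal to the unit. AC and ACU steps preserve the number of variable occurrences. Hence $u+v$ is collapse-free. So is $u'*v'$, contradicting (K2).

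\emph{Construction.} For a set of rules $Y$, let $B(Y)$ consist of $Y$ and the rules $\ell+z\to r+z$, where $\ell\to r$ is in $Y$, $+$ is an AC symbol, and $z$ is fresh. Start with $Y=R$ and repeat the following step as long as possible. Find a side $\lambda$ of an equation in $E_0$ which is not a left-hand side in $Y$, a non-variable position $p\neq\Lambda$ of $\lambda$, and a rule $\ell'\to r'$ in $B(Y)$ such that $\lambda|_p=_E\tau(\ell')$ for some $\tau$. Add $\lambda\to\lambda[\tau(r')]_p$ to $Y$.

This is effective and stops after at most $2|E_0|$ additions. Let $B=B(Y)$ for the resulting $Y$. Every rule $\ell\to r$ in $B$ satisfies $\ell\rmod r$.

\emph{$B$ is a basis.} We apply Lemma \ref{lemClosure} to the set $D$ of terms $E$-equal to an instance of a left-hand side of $B$. Let $\lambda\to\rho$ be in $\Eor$ and $\sigma(\lambda)|_q\in D$. We must show $\sigma(\rho)\in W$. This is clear if $q=\Lambda$, and it follows from regularity if $q$ is at or below a variable of $\lambda$. So let $q\neq\Lambda$ be a non-variable position of $\lambda$.

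If the equation is in $E_0$, then $\lambda|_q$ is ground, so $\lambda|_q\in D$. Since the construction has stopped, $\lambda$ is a left-hand side in $Y$. Hence $\sigma(\lambda)$ and $\sigma(\rho)$ are in $D$. A commutativity equation has no such position $q$. A unit equation is excluded by (a).

For associativity of $+$, we have $\sigma(\lambda)|_q=u+v$, where $u$ and $v$ are subterms of $\sigma(\rho)$, and $\sigma(\rho)=_E(u+v)+w$ for some $w$. Since $u+v\in D$, one of the following holds for some left-hand side $\ell$ in $Y$ and some $\tau$.
\begin{enumerate}
\item $u+v=_E\tau(\ell)$. Then $\sigma(\rho)=_E\tau(\ell)+w$, so $\sigma(\rho)\in D$.
\item $u+v=_E\tau(\ell)+\tau(z)$. Then $\sigma(\rho)=_E\tau(\ell)+(\tau(z)+w)$, so $\sigma(\rho)\in D$.
\item $u+v=_E\tau(\ell)*\tau(z)$ for another AC symbol $*$. We use (b). By (a), the reducible term $\tau(\ell)$ is not $E$-equal to a unit. If $\tau(z)$ is $E$-equal to the unit of $*$, we are in case 1. If one of $u$ and $v$ is $E$-equal to the unit of $+$, then the other is in $D$, and $\sigma(\rho)\in W$.\qedhere
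\end{enumerate}
\end{proof}

\section{Limitations of characterizing $E$-confluence by conditional pairs}\label{secLimits}

\subsection{New pairs are necessary}

One might hope to keep the pairs of \cite{Luc26} and only change the notion of joinability.

\begin{prop}\label{propOldPairs}
There are $E$-terminating ETRSs $\cR_1$ and $\cR_2$ with the following properties.
\begin{enumerate}
\item In the sets of conditional critical pairs, LCCPs, CVPs, and DCPs used in \cite[Sections 8 and 10]{Luc26}, they have the same feasible pairs, with the same instances.
\item The terms convertible to components of these instances, and the rule and equation steps between such terms, are the same in both systems.
\item $\cR_1$ is $E$-confluent and $\cR_2$ is not.
\end{enumerate}
\end{prop}

\begin{proof}
Both systems have the same signature and the single rule $\fS{a}\to\fS{c}$. Their equations are
\[
E_1=\{\fS{b}=\fS{f}(\fS{a})\}\qquad\text{and}\qquad E_2=E_1\cup\{\fS{g}(\fS{b})=\fS{h}(\fS{b})\}.
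\]
The total number of occurrences of $\fS{a}$ and $\fS{b}$ is preserved by the equations and decreased by the rule, so both are $E$-terminating.

All axioms are ground, so there are no CVPs. The class of $\fS{a}$ is $\{\fS{a}\}$, so the DCP of the rule is infeasible, and the rule overlaps only occurrences of $\fS{a}$. In both systems, the only instances are therefore $\langle\fS{c},\fS{c}\rangle$ and $\langle\fS{f}(\fS{c}),\fS{b}\rangle$. The relevant conversion classes are $\{\fS{a},\fS{c}\}$ and $\{\fS{b},\fS{f}(\fS{a}),\fS{f}(\fS{c})\}$, and the additional equation applies to none of these terms. This proves (1) and (2).

In both systems the cores are $\fS{a}$ and $\fS{b}$. Let $S(\fS{a})=\fS{c}$ and $S(\fS{b})=\fS{f}(\fS{c})$. All $S$-instances of $\cR_1$ have identical components. For $\cR_2$ there is also $\langle\fS{g}(\fS{f}(\fS{c})),\fS{h}(\fS{f}(\fS{c}))\rangle$, whose components are irreducible and not $E_2$-equal. Theorem \ref{thmMain} gives (3).
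\end{proof}

Thus, no notion of joinability which inspects only the computations connected to the instances of a pair can turn those pairs into a characterization.

\subsection{Equational conditions are not enough}

The LCCPs of an ETRS are equational, whereas our pairs use the recursive predicate $\ext$. This cannot be avoided, even for a single linear equation with variables at depth two.

\begin{thm}\label{thmUndecidable}
The theory $E=\{\fS{f}(\fS{a}(x))=\fS{a}(\fS{g}(x))\}$ has finite classes and finitary unification, and $E$-confluence of $E$-terminating ETRSs with this theory is undecidable. Consequently, no algorithm associates with each such ETRS a finite set of equational pairs whose joinability is equivalent to its $E$-confluence.
\end{thm}

\begin{proof}
Classes are finite because the equation only replaces two unary symbols by two others. Oriented from left to right, it is a convergent rule, and no non-variable subterm of its right-hand side unifies with its left-hand side. A theory given by a finite convergent system has finitary unification if all basic narrowing derivations from the right-hand sides terminate \cite{Hul80}. Hence $E$ has finitary unification.

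Let $M$ be a deterministic two-counter machine with states $\fS{q}_1,\ldots,\fS{q}_m$, where $\fS{q}_1$ is initial and $\fS{q}_m$ is halting. It is undecidable whether such a machine halts when started with empty counters \cite{Min67}. We use the states as binary symbols and take the rules
\[
\fS{a}(\fS{0})\to\fS{q}_1(\fS{0},\fS{0}),\qquad
\fS{h}(\fS{a}(x))\to\fS{ok},\qquad
\fS{h}(\fS{q}_i(x,y))\to\fS{ok}\quad(i<m).
\]
If the instruction of a state $\fS{q}_i$, $i<m$, increments the first counter, we add $\fS{f}(\fS{q}_i(x,y))\to\fS{q}_j(\fS{s}(x),y)$. If it tests and decrements that counter, we add
\[
\fS{f}(\fS{q}_i(\fS{s}(x),y))\to\fS{q}_j(x,y)\qquad\text{and}\qquad\fS{f}(\fS{q}_i(\fS{0},y))\to\fS{q}_k(\fS{0},y).
\]
Here $\fS{q}_j$ and $\fS{q}_k$ are the successor states. The second counter is treated symmetrically. The total number of occurrences of $\fS{a},\fS{f},\fS{g},\fS{h}$ is preserved by the equation and decreased by every rule, so the system is $E$-terminating.

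A term is reducible iff it has a subterm of one of the following forms:
\[
\fS{a}(\fS{g}^n(\fS{0})),\qquad \fS{h}(\fS{f}^n(\fS{a}(u))),\qquad\text{an instance of a left-hand side containing some $\fS{q}_i$,}
\]
where $n\geq 0$. Indeed, these terms are reducible, and they include all redexes. Moreover, having such a subterm is preserved by equation steps. A step can affect the symbols that make up one of these forms only by moving the displayed $\fS{a}$, which gives the same form with $n$ changed by one.

The cores are therefore the terms of these forms whose arguments are irreducible. Let $S$ send $\fS{a}(\fS{g}^n(\fS{0}))$ to $\fS{f}^n(\fS{q}_1(\fS{0},\fS{0}))$, every $\fS{h}$-rooted core to $\fS{ok}$, and every $\fS{f}$-rooted core to the result of the unique rule that matches it. The $S$-instances are as follows.
\begin{itemize}
\item In a bridge pair, $x$ must be instantiated to some $\fS{g}^n(\fS{0})$. Both components are then $\fS{f}^{n+1}(\fS{q}_1(\fS{0},\fS{0}))$.
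\item In a rule pair at the root position, the components are $E$-equal.
\item The only non-variable proper subterm of a left-hand side which can be instantiated to a core is $\fS{a}(x)$ in $\fS{h}(\fS{a}(x))$. It yields $\langle\fS{h}(\fS{f}^n(\fS{q}_1(\fS{0},\fS{0}))),\fS{ok}\rangle$ for all $n\geq 0$.
\end{itemize}
The term $\fS{h}(\fS{f}^n(\fS{q}_1(\fS{0},\fS{0})))$ has a unique maximal reduction sequence, which simulates $M$ for up to $n$ steps. It ends in $\fS{ok}$ iff $M$ does not reach $\fS{q}_m$ within $n$ steps. By Theorem \ref{thmMain}, the system is $E$-confluent iff $M$ does not halt.

Finally, joinability of two terms is decidable for $E$-terminating ETRSs with this theory, since each term has a finite, computable set of reducts. By ($*$), joinability of equational pairs is decidable too. An algorithm as in the statement would thus decide $E$-confluence.
\end{proof}

In particular, the depth bound on variables in Theorem \ref{thmDecidable} cannot be raised from one to two.

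\subsection{Some hypothesis on the system is necessary}

Let $E=\emptyset$ and consider Huet's system \cite{Hue80}:
\[
\fS{f}(x,x)\to\fS{a},\qquad \fS{f}(x,\fS{g}(x))\to\fS{b},\qquad \fS{c}\to\fS{g}(\fS{c}).
\]
The first two rules decrease the number of occurrences of $\fS{f}$. The third preserves this number and increases size. So there are no cycles, and the final terms are the irreducible ones. The cores are the innermost redexes, and contracting them defines a selector $S$. As the rules do not overlap, all instances and all $S$-instances of our pairs have identical components. Yet $\fS{f}(\fS{c},\fS{c})$ has the irreducible reducts $\fS{a}$ and $\fS{b}$.

Hence no reflexive notion of joinability makes our pairs characterize $E$-confluence of arbitrary EGTRSs. Theorem \ref{thmGeneral} does not apply here because $\fS{c}$ has no final reduct.

\section{Related work}\label{secRelated}

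\subsection{Van der Waerden (1948)}
Defining operations directly on normal forms, and then checking that they satisfy the defining relations, is a classical way of proving uniqueness of normal forms \cite{vdW48}; see also \cite{Ber78}. Our use of values adapts this idea. It is the reason why no induction on subterms modulo $E$ is needed, which matters because that relation need not be well-founded.

\subsection{Peterson and Stickel (1981). Jouannaud and Kirchner (1986)}
Extensions of rules, including the rules $\ell+z\to r+z$ used in Theorem \ref{thmDecidable}, are due to Peterson and Stickel \cite{PS81}, whose work already gives the pure AC case of that theorem. Jouannaud and Kirchner \cite[Theorem 16]{JK86} characterize a Church-Rosser property which is stronger than $E$-confluence, assuming finite classes and finitary unification. Proposition \ref{propBasis} is a variant of these classical tests. We are not aware of an earlier decidability result covering all shallow theories.

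\subsection{Kapur, Musser, and Narendran (1988)}
The restriction to cores corresponds to the restriction to \emph{prime} critical pairs in \cite{KMN88}. Wirth \cite{Wir95} combines it with irreducibility restrictions on substitutions for conditional systems. Niederhauser, Hirokawa, and Middeldorp \cite{NHM25} use prime critical pairs to characterize the Church-Rosser property modulo $E$ of left-linear $E$-terminating systems. That property is again stronger than $E$-confluence.

\subsection{Narendran and Otto (1988). Lohrey (1998)}
Undecidability of confluence for terminating systems modulo a fixed theory with finite classes is known from trace rewriting \cite{NO88,Loh98}. Theorem \ref{thmUndecidable} is a variation on these results. Its theory is chosen so that finitary unification is immediate, which gives the consequence for equational pairs.

\subsection{Dur\'an and Meseguer (2012). Meseguer (2017). Jouannaud (2024)}
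These works give equivalences under a coherence or closure assumption. Dur\'an and Meseguer \cite{DM12} assume linear and regular unconditional equations, together with strongly coherent, strongly deterministic, and quasi-decreasing rules. Meseguer \cite{Mes17} studies how coherence of conditional rules is obtained by adding extensions. Jouannaud \cite[Theorem 11.5]{Jou24} assumes an unconditional $E$-terminating system which is closed under extensions, and notes that infinitely many extensions may be needed. Theorem \ref{thmMain} assumes $E$-termination only.

\subsection{Ishizuki, Oyamaguchi, and Sakai (2019)}
For innermost terminating term rewriting systems, confluence is equivalent to innermost joinability of all normalized instances of critical pairs \cite{IOS19}. This is the closest predecessor of Theorem \ref{thmGeneral}. Our theorem adds equations, conditions, and replacement restrictions, and requires neither innermost termination nor the existence of normal forms.

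\subsection{Lucas (2026)}
EGTRSs and their semantics are taken from \cite{Luc26}. So are two ideas behind our pairs: keeping $E$-unification problems in the conditional part, and using a rewriting atom for steps below a variable. If the clauses (\ref{X2}) are omitted, then $\cext$ is $\rps$, and the rule pairs unfold into the LCCPs of the rules and the CVPs of their non-transparent variables. The new ingredients are the recursive clauses (\ref{X2}), the bridge pairs, and the selectors. DCPs are not needed, even to disprove $E$-confluence.

\section{Conclusion and future work}\label{secConclusion}

For $E$-terminating EGTRSs, $E$-confluence is equivalent to joinability of rule pairs and bridge pairs, of which a finite system has finitely many (Theorem \ref{thmMain}). With joinability through values, the same pairs characterize $E$-confluence of all finalizing systems (Theorem \ref{thmGeneral}), though not of all systems. For $E$-terminating ETRSs, $E$-confluence is decidable when the equations have variables at depth at most one, and undecidable for one fixed equation with variables at depth two (Theorems \ref{thmDecidable} and \ref{thmUndecidable}).

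\medskip
\noindent\textbf{Future work.}
Joinability of our pairs is undecidable in general, as Theorem \ref{thmUndecidable} forces it to be. Proving it by induction on the clauses for $\ext$ is a natural target for automation. It would also be useful to identify further theories for which a basis can always be computed, and to avoid $E$-unification for left-linear rules as in \cite{JK86}.

\end{document}
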